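\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,total={16cm,23cm}]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On string bricks, band bricks and $\tau$-tilting finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schroll, Treffinger and Valdivieso
that the $\tau$-tilting infinite special biserial algebras are exactly those
having a brick among their band modules. We cut a long string brick at three
socle vectors and glue one or two of the pieces into a band module, which is a
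brick by linear algebra in dimension at most two. The combinatorial
description of morphisms between string and band modules is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Special biserial algebras are among the few classes of algebras, typically of
infinite representation type, whose indecomposable modules can be listed. With
finitely many exceptions these modules are built from walks in the quiver: a
walk gives a \emph{string module}, and a closed walk gives a family of
\emph{band modules} \cite{WW85,BR87}.

The $\tau$-tilting theory of Adachi, Iyama and Reiten \cite{AIR} brought a new
finiteness condition to the subject. An algebra is \emph{$\tau$-tilting finite}
when its basic support $\tau$-tilting modules fall into finitely many
isomorphism classes. Demonet, Iyama and Jasso \cite{DIJ19} showed that one may
count \emph{bricks} instead, that is, modules whose endomorphism ring is a
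division ring. The second $\tau$-Brauer--Thrall Conjecture, also known as the
second brick-Brauer--Thrall Conjecture, predicts that a $\tau$-tilting infinite
algebra has infinitely many bricks of one dimension; see \cite{STV} and, for
its history, \cite{MP26}. For special biserial algebras, Schroll, Treffinger
and Valdivieso located these bricks among the band modules
\cite[Theorem 5.1]{STV}. The aim of this paper is a simpler proof of their
theorem.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
A special biserial algebra $KQ/I$ over an algebraically closed field is
$\tau$-tilting finite if and only if none of its band modules is a brick.
\end{theorem}

The difficulty lies in producing a band brick from infinitely many string
bricks. We do this directly, and over any algebra. A \emph{deep} of a string is
a place where a direct letter is followed by an inverse letter.

\begin{theorem}[Theorem~\ref{thm:three}]
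Let $A=KQ/I$ be a finite dimensional algebra over an algebraically closed
field. If a string $w$ has three deeps at the same vertex and $M(w)$ is a
brick, then some band module of $A$ is a brick.
\end{theorem}

Our proof of Theorem~\ref{thm:intro} shares two standard inputs with the proof
in \cite{STV}: the theorem of \cite{DIJ19} and the list of indecomposable
modules. We also take from \cite[Lemma 5.2]{STV} the idea of finding a band
between repeated deeps. From there, \cite{STV} proceeds through the bases of
morphism spaces due to Crawley-Boevey \cite{CB89} and Krause \cite{Kra91}, and
through two results on subwords of periodic words
\cite[Theorem 3.2, Proposition 3.3]{STV}. We use none of these. Their place is
taken by one elementary lemma on lifting endomorphisms along a quotient map.
Our argument also covers bands which run through an arrow in both directions,
where one step of \cite{STV} needs a supplement; see Remark~\ref{rem:step}.

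Other work on this question goes through minimal algebras. Plamondon
\cite{Pla19} treated gentle algebras, and Mousavand \cite{Mou23} built on
Ringel's list of minimal representation-infinite special biserial algebras
\cite{Rin11}. Mousavand and Paquette \cite{MP22} later classified the minimal
$\tau$-tilting infinite biserial algebras. That route is much longer, but it
reaches all biserial algebras and gives a family of bricks of dimension at most
$2|Q_0|$. More recently, the conjecture was proved for algebras whose
Krull--Gabriel dimension is defined \cite{Sch26} and for $E$-infinite algebras
\cite{MP26}. We do not rely on any of these results.

\section{Background}\label{sec:background}

Throughout, $K$ is an algebraically closed field and $A=KQ/I$, where $Q$ is a
finite quiver with vertex set $Q_0$ and $I$ is an admissible ideal. An arrow
$\gamma$ goes from $s(\gamma)$ to $t(\gamma)$, and paths are read from left to
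right. Modules are finite dimensional right modules. We write $M_x$ for the
vector space of a module $M$ at the vertex $x$, and
$M\gamma\subseteq M_{t(\gamma)}$ for the image of an arrow $\gamma$. The socle
$\soc M$ consists of the elements killed by all arrows. A module $M$ is a brick
exactly when $\End_A(M)\cong K$. We use the following form of $\tau$-tilting
finiteness.

\begin{theorem}[{\cite[Theorem 1.4]{DIJ19}}]\label{thm:DIJ}
The algebra $A$ is $\tau$-tilting finite if and only if it has only finitely
many bricks up to isomorphism.
\end{theorem}

A \emph{letter} is either an arrow $\gamma$ (a \emph{direct} letter) or its
formal inverse $\bar\gamma$, which goes from $t(\gamma)$ to $s(\gamma)$. A
\emph{walk} is a sequence $w=c_1\cdots c_r$ of composable letters in which no
letter is next to its own inverse; walks of length zero are vertices. The walk
$w$ traversed backwards is denoted by $\bar w$. We call $w$ a \emph{string} if
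neither $w$ nor $\bar w$ contains a path which occurs with non-zero coefficient
in an element of $I$. A \emph{band} is a closed string of positive length which
is not a proper power and all of whose powers are strings. A \emph{deep of $w$
at $x$} is an occurrence in $w$ of a subword $\alpha\bar\beta$, where $\alpha$
and $\beta$ are arrows ending at $x$. Note that then $\alpha\neq\beta$.

The \emph{string module} $M(w)$ has a basis $z_0,\dots,z_r$, placed at the
successive vertices of $w$. We have $z_{i-1}\gamma=z_i$ if $c_i=\gamma$, and
$z_i\gamma=z_{i-1}$ if $c_i=\bar\gamma$. All other products of a basis vector
with an arrow are zero. Reversing the basis identifies $M(w)$ with $M(\bar w)$.
No arrow sends two basis vectors to the same basis vector, so the images and
kernels of the arrows, and hence also $\soc M(w)$, are spanned by basis
vectors. String modules are indecomposable \cite[\S\S 3.5, 4.1]{Gab81}; for
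special biserial algebras this is also part of Theorem~\ref{thm:list} below.

Given a band $b=c_1\cdots c_r$, a scalar $\lambda\in K^*$ and $n\geq1$, the
\emph{band module} $M(b,\lambda,n)$ is defined in the same way, with a copy of
$K^n$ at each position and with positions $0$ and $r$ identified. The letters
$c_1,\dots,c_{r-1}$ carry the identity and $c_r$ carries the Jordan block
$J_n(\lambda)$. In particular, if $c_1$ is inverse and $c_r$ is direct, then
\begin{equation}\label{eq:band}
M(b,\lambda,1)\cong M(b)/K(z_r-\lambda z_0).
\end{equation}

\section{String bricks and band bricks}\label{sec:bricks}

In this section $A$ need not be special biserial. We prove the following.

\begin{theorem}\label{thm:three}
If a string $w$ has three deeps at the same vertex $x$ and $M(w)$ is a brick,
then some band module of $A$ is a brick.
\end{theorem}

We begin with a lemma on gluing two parts of a socle. For a module $N$ and an
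arrow $\gamma$, put $V_\gamma=N\gamma\cap\soc N$. Every endomorphism of $N$
preserves $V_\gamma$. If $\alpha\neq\beta$ are arrows ending at $x$ and
$g\colon V_\alpha\to V_\beta$ is a linear bijection, then
$U=\{v-g(v): v\in V_\alpha\}$ is a subspace of $(\soc N)_x$, hence a submodule.
We set $N_g=N/U$.

\begin{lemma}\label{lem:glue}
With this notation, suppose that $N\neq0$ and that
\begin{enumerate}
\item[(a)] $N_x=\bigoplus_{t(\gamma)=x}N\gamma$;
\item[(b)] no non-zero endomorphism of $N$ vanishes on
$V_\alpha\oplus V_\beta$;
\item[(c)] every endomorphism $f$ of $N$ with $fg=gf$ on $V_\alpha$ acts on
$V_\alpha$ as a scalar.
\end{enumerate}
Then $N_g$ is a brick.
\end{lemma}

\begin{proof}
By (a), the vector space $N$ is the direct sum of the spaces $N_y$ with
$y\neq x$ and the spaces $N\gamma$ with $t(\gamma)=x$. Call these the
\emph{blocks}. A non-zero element of $U$ has non-zero components in two blocks,
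so the projection $\pi\colon N\to N_g$ is injective on each block. In
particular $N_g\neq0$.

Let $h\in\End_A(N_g)$. The image under $\pi$ of a block is $(N_g)_y$ or
$N_g\gamma$, and is therefore preserved by $h$. So there is a linear map
$f\colon N\to N$ which preserves each block and satisfies $\pi f=h\pi$. For
$z\in N$ and any arrow $\gamma$, the elements $f(z\gamma)$ and $f(z)\gamma$ lie
in a common block and have the same image under $\pi$. They are thus equal, and
$f\in\End_A(N)$.

Now $f$ preserves $V_\alpha$, $V_\beta$ and $U=\ker\pi$. For $v\in V_\alpha$,
the relation $f(v)-fg(v)\in U$ therefore gives $fg(v)=gf(v)$. By (c), $f$ acts
as a scalar $\mu$ on $V_\alpha$, and so also on $V_\beta=g(V_\alpha)$. By (b)
we get $f=\mu\,\mathrm{id}$, and hence $h=\mu\,\mathrm{id}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Write $w=w_0w_1w_2w_3$ by cutting in the middle of the first three deeps at
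$x$. For $i=1,2$, the string $w_i$ goes from $x$ to $x$, begins with an inverse
letter, ends with a direct letter, and has no deep at $x$. Let $X_i=M(w_i)$,
with first and last basis vectors $p_i$ and $q_i$. Then
\[
E_i:=(\soc X_i)_x=Kp_i\oplus Kq_i .
\]
As the cuts are made at socle vectors, $X_i$ is a submodule of $M(w)$ and
$X_i/E_i$ is a proper quotient of $M(w)$. Any composite
$M(w)\twoheadrightarrow X_i/E_i\to X_j\hookrightarrow M(w)$ is a non-injective
endomorphism of a brick, hence zero. So, for $i,j\in\{1,2\}$,
\begin{equation}\label{eq:ends}
\text{a morphism $X_i\to X_j$ which vanishes on $E_i$ is zero.}
\end{equation}

Each basis vector $z$ of $X_i$ at $x$ lies in the image of exactly one arrow.
It cannot lie in the images of two, since $w_i$ has no deep at $x$. If it lay
in none, then $z\neq p_i,q_i$, and sending $z$ to $p_i$ and the other basis
vectors to $0$ would define an endomorphism contradicting \eqref{eq:ends}. Thus
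$X_1$, $X_2$ and $X_1\oplus X_2$ satisfy condition (a) of
Lemma~\ref{lem:glue}. There are now two cases.

\smallskip
\emph{Case 1: for some $i\in\{1,2\}$ we have $w_i=\bar\beta\cdots\alpha$ with
$\alpha\neq\beta$.}
Take $N=X_i$, so that $V_\alpha=Kq_i$ and $V_\beta=Kp_i$, and let $g(q_i)=p_i$.
Condition (b) holds by \eqref{eq:ends}, and (c) holds because $V_\alpha$ is a
line. Hence $N_g$ is a brick. Put $b=w_i$ and $\lambda=1$.

\smallskip
\emph{Case 2: $w_1=\bar\alpha\cdots\alpha$ and $w_2=\bar\beta\cdots\beta$.}
Here $\alpha\neq\beta$, because $w_1w_2$ is a string. Take $N=X_1\oplus X_2$,
so that $V_\alpha=E_1$ and $V_\beta=E_2$. Again (b) holds by \eqref{eq:ends}.

The algebra $\End_A(X_i)$ is local with residue field $K$, so its simple
modules are one-dimensional. It therefore preserves some line
$L_i\subset E_i$. Choose a bijection $g\colon E_1\to E_2$ whose matrix in the
bases $(p_1,q_1)$ and $(p_2,q_2)$ is diagonal or antidiagonal, and such that
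$g(L_1)\neq L_2$. This is possible because no line in $K^2$ is fixed by all
invertible diagonal and antidiagonal matrices.

An endomorphism $f$ of $N$ preserves $E_1=V_\alpha$ and $E_2=V_\beta$, so it
acts on $E_i$ through its component in the local algebra $\End_A(X_i)$. Hence
$f$ preserves $L_1$ and $L_2$, and has only one eigenvalue on $E_1$. If $fg=gf$
on $E_1$, then $f$ preserves the two distinct lines $L_1$ and $g^{-1}(L_2)$ of
the plane $E_1$, and so acts on $E_1$ as a scalar. This proves (c), and $N_g$
is a brick.

After replacing $w_2$ by $\bar w_2$ if $g$ is diagonal, and multiplying the
basis of $X_2$ by a scalar, we have $g(q_1)=p_2$ and $g(\lambda p_1)=q_2$ for
some $\lambda\in K^*$. Put $b=w_1w_2$. Then $N_g$ is obtained from
$N/K(q_1-p_2)=M(b)$ by factoring out $q_2-\lambda p_1$.

\smallskip
In both cases $b$ is a band. Indeed, in any power of $b$ consecutive pieces
$w_i$ meet in a deep $\alpha\bar\beta$ or $\beta\bar\alpha$. No path or inverse
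path runs across a deep, so all powers of $b$ are strings. Read cyclically, $b$
contains $\alpha\bar\beta$ exactly once, so it is not a proper power. By
\eqref{eq:band}, the brick $N_g$ is isomorphic to $M(b,\lambda,1)$.
\end{proof}

The rest of this section is not needed for the main theorem. It shows that the
freedom to reverse $w_2$ in Case 2 is essential.

\begin{example}\label{ex:barbell}
Let $Q$ be the quiver $1\xrightarrow{\alpha}2\xleftarrow{\beta}3$ together with
a loop $\gamma$ at $1$ and a loop $\delta$ at $3$, and let
$I=\langle\gamma^2,\delta^2\rangle$. This is one of the barbell algebras of
\cite{Rin11}. Consider
\[
w=w_0w_1w_2w_3=(\bar\alpha\bar\gamma\alpha)(\bar\beta\bar\delta\beta)
(\bar\alpha\gamma\alpha)(\bar\beta\delta\beta),\qquad M=M(w).
\]
The space $M_2$ has basis $y_k=z_{3k}$ for $0\leq k\leq4$. The arrows $\alpha$
and $\beta$ identify $M_1$ with $\langle y_0,\dots,y_3\rangle$ and $M_3$ with
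$\langle y_1,\dots,y_4\rangle$. The non-zero values of the loops on the basis
are then
\[
y_1\gamma=y_0,\qquad y_2\gamma=y_3,\qquad y_2\delta=y_1,\qquad y_3\delta=y_4 .
\]
An endomorphism preserves $W=M_1\cap M_3$, and hence also
$\{y\in W: y\gamma,\,y\delta\in W\}=Ky_2$. By the displayed formulas it is a
scalar, so $M$ is a brick.

In $M(w_1w_2,\lambda,1)$ and in $M(w_1\bar w_2,\lambda,1)$, the arrows $\alpha$
and $\beta$ identify all three spaces with $K^2$, and the loops become non-zero
nilpotent matrices. In the first module these matrices are proportional, so it
is not a brick. In the second they have different kernels, so it is a brick.
\end{example}

\begin{remark}\label{rem:step}
The proof of \cite[Theorem 5.1]{STV} considers a string $w$ containing
$\alpha b$, where $b=\bar\beta v\alpha$ is a band and the letter $\alpha$ does
not occur in $v$. It transfers a non-zero nilpotent endomorphism of
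$M(b,\lambda,1)$ to $M(w)$. Example~\ref{ex:barbell}, with $b=w_1w_2$, shows
that such a transfer can fail when $\bar\alpha$ occurs in $v$: the endomorphism
may match a subword with its inverse. In the proof above this situation is
dealt with by the choice of $g$ in Case 2.
\end{remark}

\section{$\tau$-tilting finite special biserial algebras}\label{sec:main}

We now deduce the criterion of Schroll, Treffinger and Valdivieso from
Theorem~\ref{thm:three}.

\begin{theorem}\label{thm:main}
A special biserial algebra $A=KQ/I$ is $\tau$-tilting finite if and only if
none of its band modules is a brick.
\end{theorem}

Here $A$ is \emph{special biserial} if at most two arrows start and at most two
arrows end at each vertex, and if each arrow is the first letter of at most one
path of length two outside $I$ and the last letter of at most one such path.
This hypothesis enters only through the classical list of indecomposable
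modules.

\begin{theorem}[\cite{WW85,BR87}]\label{thm:list}
Let $A$ be special biserial. Its string and band modules are indecomposable,
and every indecomposable non-projective $A$-module is isomorphic to one of
them. For fixed $b$ and $n$, the modules $M(b,\lambda,n)$ with
$\lambda\in K^*$ are pairwise non-isomorphic.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that no band module is a brick, and let $w$ be a string such that $M(w)$
is a brick. By Theorem~\ref{thm:three}, $w$ has at most $2|Q_0|$ deeps. Cutting
at all of them writes $w$ as a product of at most $2|Q_0|+1$ words $\bar uv$,
where $u$ and $v$ are possibly trivial paths outside $I$. Since $I$ is
admissible, there are finitely many such paths, and hence finitely many such
$w$. There are also only finitely many indecomposable projective modules. By
Theorem~\ref{thm:list}, $A$ has finitely many bricks, so it is $\tau$-tilting
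finite by Theorem~\ref{thm:DIJ}.

Conversely, assume that $M(b,\lambda,n)$ is a brick. We use the usual
semicontinuity argument. The space $\End_A(M(b,\mu,n))$ is the kernel of a
matrix whose entries are polynomials in $\mu$, and it has dimension one for
$\mu=\lambda$. A minor which is non-zero at $\lambda$ is non-zero at all but
finitely many $\mu$. Hence $M(b,\mu,n)$ is a brick for all but finitely many
$\mu\in K^*$. These bricks are pairwise non-isomorphic and $K$ is infinite, so
$A$ is $\tau$-tilting infinite by Theorem~\ref{thm:DIJ}.
\end{proof}

As in \cite{STV}, the second $\tau$-Brauer--Thrall Conjecture follows for this
class of algebras.

\begin{corollary}
A $\tau$-tilting infinite special biserial algebra has infinitely many pairwise
non-isomorphic bricks of the same dimension.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main} provides a band module which is a brick, and the second
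half of its proof places that module in a family of the required kind.
\end{proof}

\end{document}
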